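\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\TC}{TC}
\DeclareMathOperator{\Imm}{Imm}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\car}{cr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Sph}{\mathbb S}
\newcommand{\RP}{\mathbb R\mathrm P}

\title[Motion planning and immersions of flag manifolds]{Sharp asymptotics for motion planning and immersions of real flag manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
For every $k\geq2$ and almost all $m$, we determine all the higher topological complexities and the Euclidean immersion dimension of the real flag manifold $F(1^k,m)$ up to an error $o(\log m)$. Each invariant falls short of its dimensional upper bound by an amount of order $\log m$. The amount is governed by chromatic height $ks$ for $\TC_s$, and by height $k+1$ for immersions. Thus Farber's topological complexity, which agrees with the immersion dimension for large real projective spaces, is smaller than it for almost all of these manifolds, and the difference is unbounded. The lower bounds use Morava $E$-theory. The matching upper bounds use the nilpotence theorem.
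\end{abstract}
\maketitle\tableofcontents

\section{Introduction and main results}
The $s$-th topological complexity $\TC_s(X)$ is the reduced Schwarz genus of the fibration that evaluates a path in $X$ at $s$ fixed times. It measures the discontinuity that a motion planner on $X$ cannot avoid. The case $\TC=\TC_2$ is due to Farber \cite{Fa}, and the general case to Rudyak \cite{Ru}. Farber, Tabachnikov and Yuzvinsky \cite{FTY} proved that, for $m\ne1,3,7$, $\TC(\RP^m)$ equals $\Imm(\RP^m)$, the least dimension of a Euclidean space in which $\RP^m$ immerses.

\medskip
Gonz\'alez, Guti\'errez, Guti\'errez and Lara \cite{GGGL} asked what happens for the manifold $F(1^k,m)$ of $k$-tuples of mutually orthogonal lines in $\mathbb R^{m+k}$, whose dimension is $km+\binom k2$. They obtained exact or nearly exact values of $\TC_s$ for small $k$ and $m$ close to a power of $2$. Their examples suggested that $\TC$ is in general larger than $\Imm$ when $k\geq2$. Further estimates from mod $2$ cohomology are given in \cite{DS,BMS}, and in \cite{CGGGL} for projective spaces. For most $m$, however, the mod $2$ lower bound for $\TC$ misses the dimensional upper bound by an amount of order $m$. The immersions of Lam \cite{La}, which Stong \cite{St} showed to be often optimal, give no information when $m$ is much larger than $k$.

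\medskip
Here we settle both problems asymptotically. Write $\log=\log_2$, let $\nu$ be the $2$-adic valuation, and let $\alpha(m)$ be the number of ones in the binary expansion of $m$. Put
$$\mu_s(m)=\min\Big\{\sum_{i=2}^s\nu\binom{m+m_i}{m}\ :\ m_i\geq0,\ m_2+\cdots+m_s=m\Big\}.$$
Then $\mu_2=\alpha$. A statement about \emph{almost all} $m$ holds as $m\to\infty$ through a set of natural density one. For almost all $m$ we have $\alpha(m)\sim\frac12\log m$, and $\mu_s(m)$ lies between two positive multiples of $\log m$ (Lemma~\ref{forced}).

\begin{theorem}[Theorems~\ref{lowTC} and~\ref{upper}]\label{mainTC}
Fix $k\geq2$ and $s\geq2$. For almost all $m$,
$$\TC_s(F(1^k,m))=s\dim F(1^k,m)-\big(2k(2^{ks}-1)+o(1)\big)\,\mu_s(m).$$
\end{theorem}

\begin{theorem}[Theorems~\ref{lowImm} and~\ref{upper}]\label{mainImm}
Fix $k\geq2$. For almost all $m$,
$$\Imm(F(1^k,m))=2\dim F(1^k,m)-\big(2k(2^{k+1}-1)+o(1)\big)\,\alpha(m).$$
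\end{theorem}

So the inequality suggested by the small examples is reversed for most $m$.

\begin{corollary}
Fix $k\geq2$. For almost all $m$,
$$\Imm(F(1^k,m))-\TC(F(1^k,m))=\big(k(4^k-2^{k+1})+o(1)\big)\log m.$$
\end{corollary}

For the Milnor hypersurface $F(1,1,m)$, for instance, we get
$$\TC=4m-(30+o(1))\log m,\qquad\Imm=4m-(14+o(1))\log m.$$
Some values of $m$ have to be excluded, since $\TC(F(1,1,2^e-1))$ is within one of twice the dimension \cite{GGGL}. Our proofs also give the same formulas for $(\RP^m)^k$, $k\geq2$. In comparison, a product of Milgram's immersions \cite{Mi} saves only $k\alpha(m)+O(1)$ dimensions.

\medskip
The constants have a common explanation. In both problems the obstruction is an Euler class for an elementary abelian $2$-group of rank $K$, where $K=ks$ or $K=k+1$. The class turns out to be divisible by about $2^{k\mu_s(m)}$, with $s=2$ for immersions. Each factor of $2$ is worth $2(2^K-1)$ dimensions, the degree of $v_K$.

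The lower bounds descend from the Brown--Peterson Euler class method of Astey \cite{As} and Davis \cite{Da}. The closest earlier result is due to Song and Wilson \cite{SW}. The factor $2^{k+1}-1$ already occurs in their nonimmersion theorem for products of $k$ projective spaces whose dimensions satisfy strong $2$-divisibility conditions. To treat equal and generic dimensions we need a different argument against cancellation, given in Section~\ref{secimm}.

For the upper bounds we use the nilpotence theorem \cite{DHS} and Burklund's multiplications on Moore spectra \cite{Bu2}. We also borrow two ideas of Burklund: controlling the Adams--Novikov spectral sequence by Adams operations \cite{Bu1}, and comparing its filtration with that of a truncated theory \cite[Appendix~B]{BHS}.

\section{Complex models and their cohomology}
From now on $k,s\geq2$ are fixed, $F=F(1^k,m)$, and $m$ is large. Let $n$ be an integer with $2n=m+O(1)$, and put $d=n-1$.

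Let $T$ be a torus of rank $K$, let $V\subset T$ be its $2$-torsion subgroup, and put $\delta=2^K-1$. We identify characters of $T$ with integral linear forms $\ell$ in $K$ variables, and write $L_\ell$ for the corresponding complex line. We treat two cases together. Each has one representation $U_a$ for every variable $x_a$, and a list of forms $z_1,\dots,z_\rho$.

\begin{itemize}
\item[(A)] \emph{Motion planning.} Here $K=ks$. The variables are $x_{ij}$, with $1\leq i\leq s$ and $1\leq j\leq k$, and $U_{ij}=nL_{x_{ij}}$. The $z$'s are the forms $z_{ij}=x_{ij}-x_{1j}$ with $i\geq2$. \emph{Column} $j$ consists of $x_{1j},\dots,x_{sj}$.
\item[(B)] \emph{Immersions.} Here $K=k+1$, and we set $s=2$. The variables are $x_1,\dots,x_k,x_0$, with $U_j=nL_{x_j}$ for $j\geq1$ and $U_0=\bigoplus_jnL_{x_0-x_j}$. The only $z$ is $x_0$. Column $j$ consists of $x_j$.
\end{itemize}

The torus acts freely on $Y=\prod_aS(U_a)$. Put $P=Y/T$ and $M=Y/V$. In case (A), $M=(\RP^{2n-1})^{ks}$. In case (B), $M$ is the projectivization of $\bigoplus_j2n\xi_j$ over $(\RP^{2n-1})^k$, where the $\xi_j$ are the Hopf line bundles.

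Let $Q_a$ be the product of the forms occurring in $U_a$, with multiplicity. The manifold $P$ is a tower of complex projective bundles, and
$$H:=H^*(P)=\Z[x]/(Q_1,\dots,Q_K).$$
We grade $H$ by polynomial degree. Its top degree $\sigma$ satisfies
$$2\sigma=s\dim F+O(1).$$
For any formal group law, the formal difference of $x$ and $x'$ is a unit times $x-x'$. So in complex oriented theories the Euler classes of $U_a$ and $L_{z_b}$ are unit multiples of the polynomials $Q_a$ and $z_b$.

Order the variables so that each $Q_a$ is, up to sign, monic in $x_a$ and free of later variables. Expand rational functions as iterated Laurent series with later variables dominant, and let $\Res$ be the coefficient of $\prod x_a^{-1}$. This functional kills derivatives. It is integral on fractions whose denominators are products of linear forms with coefficients $0,\pm1$. Evaluation on $P$ is given, up to sign, by $\langle w\rangle=\Res(w/\prod Q_a)$, and $\langle ww'\rangle$ is a perfect pairing on $H$. For monomials of degree $\sigma$ we have
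\begin{equation}\label{pairing}
\text{(A)}\ \ \langle z^\beta x^u\rangle=\pm\prod_{j}\prod_{i\geq2}\binom{\beta_{ij}}{d-u_{ij}},
\qquad
\text{(B)}\ \ \langle x_0^Nx^u\rangle=\prod_{j=1}^k\binom{2d-u_j}{d}.
\end{equation}
In (A) this holds when the degree in every column is $sd$, and the value is $0$ otherwise.

\medskip
By Kummer's theorem, the number of carries in the binary addition of $a$ and $a'$ is
\begin{equation}\label{kummer}
\car(a,a')=\nu\binom{a+a'}{a}=\alpha(a)+\alpha(a')-\alpha(a+a').
\end{equation}
Fix $\lambda$ with $2^\lambda\geq16s$, and put $\Lambda=\lceil\log\log m\rceil$. Call $m$ \emph{typical} if the following hold.
\begin{itemize}
\item[(T1)] No integer within $(\log m)^2$ of $m$ is divisible by $2^{3\Lambda}$.
\item[(T2)] Some $t\in[\Lambda^2,2\Lambda^2]$ satisfies $2^{t-\lambda-1}\leq(m\bmod2^t)<2^{t-\lambda}$.
\item[(T3)] The word $1^\lambda0$ occurs at least $2^{-\lambda-3}\log m$ times in the leading half of the binary expansion of $m$.
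\item[(T4)] $|\alpha(m)-\frac12\log m|\leq(\log m)^{2/3}$.
\end{itemize}
Almost all $m$ are typical, by a union bound for (T1) and by independence of the binary digits for the other conditions. We assume that $m$ is typical and fix $t$ as in (T2).

\begin{lemma}\label{cut}
There is an integer $\mu=\mu_s(m)+O(\Lambda^2)$ with the following properties. Let $e_1,\dots,e_s$ be integers of the form $m/2+O(\log m)$.
\begin{itemize}
\item[(a)] If $m_2,\dots,m_s\geq0$ have sum $e_1$, then $\sum_{i\geq2}\car(e_i,m_i)\geq\mu$.
\item[(b)] For some such $m_2,\dots,m_s$, this sum is at most $\mu+O(\Lambda^2)$ and $m_3,\dots,m_s$ are divisible by $2^{\lfloor t/2\rfloor}$.
\end{itemize}
\end{lemma}
\begin{proof}
Put $a=\lfloor m/2^t\rfloor$. Let $\mu$ be the minimum of $\sum\car(a,m_i')$ subject to $a-(s-2)\leq\sum m_i'\leq a$. With $t'=t-1$, condition (T2) gives $e_i=a2^{t'}+e_i'$, where $0\leq e_i'<2^{t'-\lambda+1}$. Discarding the last $t'$ digits proves (a).

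For (b), take a minimizer, with $\sum m_i'=a-r$. We must append to the $m_i'$ blocks of $t'$ digits with total $e_1'+r2^{t'}$. For $i\geq3$, use this total divided by $s-1$, rounded down to a multiple of $2^{\lfloor t/2\rfloor}$. Give the remainder to $i=2$. Since $r\leq s-2$ and $2^\lambda\geq16s$, adding $e_i'$ to any block gives less than $2^{t'}$. So no carry enters the leading digits, and there are at most $\mu+(s-1)t$ carries in all.

The same argument with $e_i=m$ and $t'=t$ shows that $\mu=\mu_s(m)+O(\Lambda^2)$.
\end{proof}

Lemma~\ref{cut}(a), formula \eqref{pairing} and the perfectness of the pairing give:

\begin{corollary}\label{primary}
If $|\beta|=\sigma-O(\log m)$, then $z^\beta\in2^{k\mu}H$.
\end{corollary}

\begin{lemma}\label{forced}
Let $0\leq i\leq\frac18\log m$, and let $m_1,\dots,m_r\geq0$ with $r\leq2s$. If both $e$ and $\sum m_b$ are within $m^{1/4}$ of $m/2^i$, then $\sum_b\car(e,m_b)\geq2^{-\lambda-3}\log m$. In particular, $2^{-\lambda-3}\log m\leq\mu_s(m)\leq\alpha(m)$.
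\end{lemma}
\begin{proof}
Suppose that one of the words in (T3) lies just below position $p+i$. Then the residues of $e$ and $\sum m_b$ modulo $2^p$ are both at least $2^p(1-2^{1-\lambda})$. So $e$ has ones in the $\lambda-1$ positions below $p$. If none of the additions has a carry in those positions, then every $m_b$ has zeros there. The residues of the $m_b$ then add up to less than $2^p/4$, a contradiction. Different occurrences of the word are disjoint, which proves the first claim. For the upper bound on $\mu_s(m)$, take $m_2=m$ in its definition.
\end{proof}

\section{$E$-theory bounds for $\TC_s(F(1^k,m))$}
Let $D\in\Z[x]$ be any homogeneous lift of the product of all the nonzero linear forms over $\mathbb F_2$. Its degree is $\delta$. Put $H_2=H\otimes\Z_2$.

\begin{proposition}\label{detect}
There are a constant $c_0$ and a series $\Phi\in\Z_2[[x]]$ with lowest form $D$ for which the following holds. Suppose that $2n\leq m+k$ and $2^{c_0}z^\beta\notin(2-\Phi)H_2$. Then $\TC_s(F)\geq2|\beta|$ in case \emph{(A)}, and $\Imm(F)>2|\beta|$ in case \emph{(B)}.
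\end{proposition}
\begin{proof}
Let $E$ be Morava $E$-theory of height $K$ with residue field $\mathbb F_2$, so that $E^0(BT)=E^0[[x]]$. Let $x_\chi$ be the Euler class of the character $\chi$ of $V$. Drinfeld's ring $\mathcal O$ of full level $2$ structures is a quotient of $E^0[[x]]$. It is regular local with parameters $x_1,\dots,x_K$, and over it the series $[2](y)$ is a unit times $\prod_\chi(y-x_\chi)$; see \cite[\S4]{Dr} and \cite{Str1}. Comparing linear terms shows that $2$ is a unit times $\prod_{\chi\ne0}x_\chi$. Hence $2=\Phi(x)$ in $\mathcal O$ for a series $\Phi$ with lowest form $D$. By regularity,
$$\mathcal O=\Z_2[[x]]/(2-\Phi),\qquad\mathcal O/(Q_1,\dots,Q_K)=H_2/(2-\Phi).$$
The last ring has finite length, so the $Q_a$ form a regular sequence in $\mathcal O$.

We claim that the map $E^0(BT)\to H_2/(2-\Phi)$ factors through $E^0(M)$. The kernel of $E^0[[x]]\to\mathcal O$ is generated by a regular sequence. So $\mathcal O$ is realized by an even periodic $E^{BT}$-module $\mathbf O$ with a unital product \cite{Str2}. By the Gysin sequence, $E^{BV}$ is the tensor product over $E^{BT}$ of the cofibers of the elements $[2](x_a)$. Each cofiber maps to $\mathbf O$ extending the unit. Multiplying these maps gives $E^{BV}\to\mathbf O$. Tensoring with the cofibers of the $Q_a$ proves the claim.

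In case (A), suppose that $\TC_s(F)<2|\beta|$. The covering of $F^s$ defined by the characters $z_{ij}$ is the fiberwise $\pi_0$ of the evaluation fibration, so its genus is less than $2|\beta|$. Its classifying map therefore deforms into the $(2|\beta|-1)$-skeleton \cite{Sch}. Each $z_{ij}$ vanishes on the $1$-skeleton, so $z^\beta=0$ in $E^0(F^s)$. In case (B), an immersion in $\mathbb R^{2|\beta|}$ gives a nowhere zero section of $|\beta|L_{x_0}$ over $P(TF)$. So $z^\beta=0$ in $E^0(P(TF))$.

Now $F$ is the zero set of a section of $\bigoplus_{i<j}\xi_i\xi_j$ over $(\RP^{m+k-1})^k$. Also, $TF\oplus\mathbb R^k\oplus\bigoplus_{i<j}\xi_i\xi_j=\bigoplus_j(m+k)\xi_j$ over $F$. Thus $F^s$, respectively $P(TF)$, is cut out of a manifold containing $M$ by a bounded number of sections of line bundles, each associated to a nontrivial character of $V$. If a class vanishes on the zero set of such a section, its product with the corresponding $x_\chi$ vanishes globally. So $z^\beta$ times a bounded product of classes $x_\chi$, $\chi\neq0$, vanishes on $M$. Each of these classes divides $2$ in $\mathcal O$. Hence $2^{c_0}z^\beta\in(2-\Phi)H_2$ for a constant $c_0$.
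\end{proof}

We know nothing about the higher terms of $\Phi$. The next lemma makes them irrelevant.

\begin{lemma}\label{plateau}
Let $w\in H_2$ be homogeneous, and let $v(j)$ be the largest $e$ with $D^jw\in2^eH_2$. If $v(b)$ is finite and
$$v(b)+(\delta+1)\big(v(b)-v(0)\big)\leq b,$$
then $w\notin(2-\Phi)H_2$.
\end{lemma}
\begin{proof}
The function $v$ is nondecreasing. Let $j_1$ be the least point of $\{0,\dots,b\}$ at which $j-(\delta+1)v(j)$ is maximal, and put $e=v(j_1)$. Comparison with $j=b$ gives $j_1\geq v(b)\geq e$. Choose a monomial $p$ with $\nu\langle pD^{j_1}w\rangle=e$, and put $w'=pD^{j_1-e}w$. It suffices to show that
$$\Big\langle\frac{w'}{2-\Phi}\Big\rangle=\sum_{j\geq0}\frac{\langle\Phi^jw'\rangle}{2^{j+1}}$$
is not in $\Z_2$.

Only the component of $\Phi^j$ of degree $e\delta$ contributes. So the terms with $j>e$ vanish, and the term with $j=e$ has valuation $-1$. Let $j=e-i$ with $i\geq1$. In the relevant component, at most $i\delta$ of the $j$ factors come from higher terms of $\Phi$. Its product with $w'$ is therefore a multiple of $D^{j'}w$, where $j'=\max(j_1-e,\,j_1-i(\delta+1))$. The choice of $j_1$ gives $e-v(j')<(j_1-j')/(\delta+1)\leq i$. Thus $v(j')\geq j+1$, and this term is integral.
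\end{proof}

\begin{theorem}\label{lowTC}
For typical $m$,
$$\TC_s(F)\geq s\dim F-2k(2^{ks}-1)\mu_s(m)-O\big((\log\log m)^2\big).$$
\end{theorem}
\begin{proof}
Take $n=\lfloor(m+k)/2\rfloor$ in case (A). Lift each mod $2$ form in column $j$ as the sum of one of $0,x_{1j},x_{2j},z_{2j}$ and some of $x_{3j},\dots,x_{sj}$. Let $D_j$ be the product of the nonzero lifts. Lift a general form column by column, and let $D$ be the product of the nonzero lifts.

Let $b\leq2k\log m$, and put $b_j=2^{s(j-1)}b$. The part of $D^b$ of highest degree in column $k$, then in column $k-1$, and so on, is $\prod_jD_j^{b_j}$. We choose $\beta$ so that $D_j^{b_j}\prod_iz_{ij}^{\beta_{ij}}$ has degree $sd$ for every $j$. Then $\langle D^bz^\beta\rangle$ is a product of $k$ factors, one for each column.

Fix $j$, and drop it from the names of the variables. The part of $D_j^{b_j}$ of highest degree in $x_s$, then in $x_{s-1}$, and so on down to $x_3$, is
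\begin{equation}\label{lead}
(x_1x_2z_2)^{b_j}\prod_{i\geq3}x_i^{2^{i-1}b_j}.
\end{equation}
Apply Lemma~\ref{cut}(b) with $e_1=e_2=d-b_j$ and $e_i=d-2^{i-1}b_j$ for $i\geq3$. Put $\beta_2=e_2+m_2-b_j$, and $\beta_i=e_i+m_i$ for $i\geq3$. The degree condition holds. By \eqref{pairing}, the part \eqref{lead} contributes $\pm\prod_{i\geq2}\binom{e_i+m_i}{e_i}$, which has valuation at most $\mu+O(\Lambda^2)$.

Any other monomial $x^u$ of $D_j^{b_j}$ has $u_i<2^{i-1}b_j$ for some $i\geq3$, and contributes a multiple of $\prod_{i\geq2}\binom{\beta_i}{d-u_i}$. Assume this product is nonzero, and compare the two valuations using \eqref{kummer}. By (T1), $\alpha$ varies by $O(\Lambda)$ within distance $O(\log m)$ of any integer congruent to $d$ or $2d$ modulo $2^{\lfloor t/2\rfloor}$. This applies near $d$, $m_2$ and $\beta_2$. So the valuation changes by
$$\sum_{i\geq3}\big(\alpha(m_i+u_i-2^{i-1}b_j)-\alpha(m_i)\big)+O(\Lambda).$$
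Since $2^{\lfloor t/2\rfloor}$ divides $m_i$, each summand is nonnegative, and it is at least $t/2-O(\Lambda)$ when $u_i<2^{i-1}b_j$. As $t\geq\Lambda^2$, all these monomials contribute terms of strictly larger valuation.

Hence $\nu\langle D^bz^\beta\rangle\leq k\mu+O(\Lambda^2)$, uniformly in $b$. Corollary~\ref{primary} gives $z^\beta\in2^{k\mu}H$. So Lemma~\ref{plateau} applies to $w=2^{c_0}z^\beta$ if $b=k\mu+C\Lambda^2$ for a large constant $C$. Since $|\beta|=\sigma-\delta b$, Proposition~\ref{detect} finishes the proof.
\end{proof}

\section{Nonimmersions}\label{secimm}
In case (B) there is no freedom in $\beta$ with which to isolate a term of $D^b$. Instead we regard the pairing as a function of $d$. After normalization, its value at $d=-1$ is an integral over a cube. We control that integral by a form of Hermite interpolation in several variables.

\begin{lemma}\label{cube}
Let $D\in\Z[x_1,\dots,x_k]$ be divisible by $\prod_jx_j(1-x_j)$. Suppose that the substitution $x_j=y_1\cdots y_j$ turns $D$ into $y^\omega G(y)$, where $G\in\Z[y]$ and $G(0)=1$. Then for every large $b$ there is $p\in\Z[x]$, of degree bounded independently of $b$, with
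$$\int_{[0,1]^k}pD^b\,dx=\pm1.$$
\end{lemma}
\begin{proof}
Work with differential forms over $\Z[[y]]$, expanded in the monomial forms $y^u\,d\log y_I$. Let $\pi_i$ retain the terms with $u_i<b\omega_i$. Put
$$\nabla_j\eta=G\,d\eta+(b-j)\,dG\wedge\eta=G^{1-b+j}\,d(G^{b-j}\eta),$$
so that $\nabla_{j+1}\nabla_j=0$. Define $\eta_0=G^{-b}$ and $\eta_i=\nabla_{i-1}\pi_i\eta_{i-1}$. Then $\nabla_i\eta_i=0$ for all $i$, and hence $\eta_i=(\nabla_{i-1}\pi_i-\pi_i\nabla_{i-1})\eta_{i-1}$. The operators $\nabla_j$ change exponents by bounded amounts. By induction, every term of $\eta_i$ has $u_l=b\omega_l+O(1)$ for $l\leq i$.

Put $\zeta_i=G^{b-i}\eta_i$. It follows that $\zeta_k=pD^{b-C}dx$ for a constant $C$ and an integral polynomial $p$ of bounded degree. We show by induction on $k$ that $\zeta_k$ has integral $\pm1$. This proves the lemma, with $b-C$ in place of $b$. For $k=0$ we have $\zeta_0=1$.

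We have $\zeta_k=d\vartheta$, where $\vartheta=G^{b-k+1}\pi_k\eta_{k-1}$. Write $D=x_k^{\omega_k}D_1$, and put $x_0=1$. Then $(y_1^{\omega_1}\cdots y_{k-1}^{\omega_{k-1}})G=x_{k-1}^{\omega_k}D_1$. So $\vartheta$ is a finite sum of multiples of forms
$$D_1^{b-k+1}\,x_k^{u_k}\,x_1^{a_1}\cdots x_{k-1}^{a_{k-1}}\,d\log x_I,$$
where the $a_l$ are bounded below independently of $b$, and $u_k\geq1$ if $k\in I$. For large $b$, this is a polynomial form that vanishes on all faces of the cube except $x_k=0$. On that face it restricts to the form $\zeta_{k-1}$ constructed from $(x_{k-1}^{\omega_k}D_1)|_{x_k=0}$. This polynomial satisfies the hypotheses in $k-1$ variables, so Stokes' theorem completes the induction.
\end{proof}

\begin{lemma}\label{remez}
Let $0\neq R\in\Z[y]$ have degree at most $r$, let $y_0$ minimize $\nu(R(y))$ on $\Z_2$, and let $i\geq1$. The set of $y\in y_0+2^i\Z_2$ with
$$\nu(R(y))>\nu(R(y_0))+r/\sqrt i$$
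has relative Haar measure at most $1/\sqrt i$, and is a union of at most $r$ discs.
\end{lemma}
\begin{proof}
On $\Z_2$ we have $\nu(R(y))=\gamma+\sum_\xi\nu(y-\xi)$, where $\gamma$ is a constant and $\xi$ runs over the roots with $\nu(\xi)\geq0$. Each summand has mean at most $1$, so $\nu(R(y_0))\leq\gamma+r$. Hence at most $r/i$ roots satisfy $\nu(y_0-\xi)\geq i$. On $y_0+2^i\Z_2$, the summands for these roots have mean at most $i+1$, and the other summands are constant. So the nonnegative function $\nu(R(y))-\nu(R(y_0))$ has mean at most $r/i$ there. Markov's inequality gives the first claim.

If $\xi$ is a root nearest to $y$ and $\nu(y'-\xi)\geq\nu(y-\xi)$, then $\nu(R(y'))\geq\nu(R(y))$. This gives the second claim.
\end{proof}

\begin{theorem}\label{lowImm}
For almost all $m$, $\Imm(F)\geq2\dim F-(k(2^{k+1}-1)+o(1))\log m$.
\end{theorem}
\begin{proof}
In case (B) we may take
$$D=x_0\prod_{\emptyset\neq S\subset\{1,\dots,k\}}\ \sum_{j\in S}x_j(x_0-x_j).$$
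Then $D|_{x_0=1}$ satisfies the hypotheses of Lemma~\ref{cube}. Fix $0<\eta<1$. For $m\in[2^J,2^{J+1})$, put $b=\lfloor(k/2+\eta)J\rfloor$. Let $f=pD^b|_{x_0=1}=\sum f_ux^u$ be the polynomial given by that lemma. It depends on $J$ but not on $m$. Using falling factorials, define
$$R_f(y)=\sum_uf_u\prod_{j=1}^k\frac{(y)_{u_j}}{(2y)_{u_j}}.$$
Then $R_f(-1)=\sum f_u\prod(u_j+1)^{-1}=\pm1$. Homogenize $p$, and put $N=\sigma-\delta b-\deg p$. By \eqref{pairing},
$$\langle pD^bx_0^N\rangle=\binom{2d}{d}^kR_f(d).$$

Let $l=\deg f$ and $R(y)=((2y)_l)^kR_f(y)$. This is an integral polynomial of degree at most $r=kl$, and $r\leq C_1J$ with $C_1$ independent of $\eta$. We have $R(-1)=\pm((l+1)!)^k$ and $\nu((2d)_l)\geq\nu(l!)$. Thus
$$\nu(R_f(d))\leq\nu(R(d))-\nu(R(-1))+O(\log J).$$

Fix $i$ with $(\delta+2)C_1/\sqrt i\leq\eta/2$, and apply Lemma~\ref{remez}. Given $m$, let $d$ be the largest integer in $y_0+2^i\Z_2$ with $2(d+1)\leq m+k$. The number of integers of an interval that lie in a union of $r$ discs differs by at most $r$ from the number predicted by Haar measure. So, for all but a proportion $1/\sqrt i+o(1)$ of the $m$ in $[2^J,2^{J+1})$,
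$$\nu(R_f(d))\leq r/\sqrt i+O(\log J).$$

Suppose in addition that $m$ is typical, and take $w=2^{c_0}x_0^N$. By Lemma~\ref{cut}, Corollary~\ref{primary} and (T4),
$$v(0)\geq kJ/2-o(J),\qquad v(b)\leq kJ/2+r/\sqrt i+o(J).$$
So Lemma~\ref{plateau} applies, and Proposition~\ref{detect} gives
$$\Imm(F)>2N\geq2\dim F-\delta(k+2\eta)\log m-O(1).$$
Since $i$ can be taken arbitrarily large, an inequality of this form, with $3\eta$ in place of $2\eta$, holds off a set of density zero. A diagonal argument over $\eta\to0$ completes the proof.
\end{proof}

\section{Euler classes and their divisibility}
From now on $n=\lceil(m+k)/2\rceil$ and $N=\sigma-h$, where $0\leq h=O(\log m)$. Consider the $T$-space
$$Z_N=\bigcup_{|\beta|\leq N}\ \prod_{b=1}^\rho S\big((\beta_b+1)L_{z_b}\big).$$
It is a principal $(S^1)^\rho$-bundle over the $2N$-skeleton of $(\mathbb C\mathrm P^\infty)^\rho$. So it is $2N$-connected and has dimension $2N+\rho$. The reduced Borel cohomology of its unreduced suspension $\widetilde Z_N$ is the ideal $(z_1,\dots,z_\rho)^{N+1}\subset\Z[x]$.

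For a space $X$ over $BT$, let $\Gamma(X)$ be the spectrum of sections of the bundle of spectra with fiber $\Sigma^\infty\widetilde Z_N$. The map $S^0\to\widetilde Z_N$ defines the stable cohomotopy Euler class $e\in\pi_0\Gamma(X)$.

\begin{proposition}\label{reduce}
Suppose that $e\in\pi_0\Gamma(M)$ vanishes $2$-locally. Then $\TC_s(F)\leq2N+\rho$ in case \emph{(A)}, and $\Imm(F)\leq2N+2$ in case \emph{(B)}.
\end{proposition}
\begin{proof}
The class $e$ pulls back to zero on $Y$. Pullback followed by transfer is multiplication by $2^K$ plus a nilpotent element, so $e$ is $2$-primary torsion. Hence $e=0$. A fibration with $2N$-connected fiber over a complex of dimension at most $4N+1$ has a section if its Euler class vanishes \cite[Corollary~3.4]{KW}. So there is a $V$-map $Y\to Z_N$.

In case (A), $F^s\subset M$. The covering of $F^s$ used in Proposition~\ref{detect} is therefore pulled back from a complex of dimension $r=2N+\rho$. So its $(r+1)$-fold fiberwise join has a section \cite{Sch}. The universal cover of $F$ is an $(m-1)$-connected Stiefel manifold. Thus the map from the evaluation fibration to the covering is $(m-1)$-connected, and the induced map of $(r+1)$-fold joins is $(r+m-1)$-connected. Since $s\dim F\leq r+m-1$, the section lifts.

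In case (B), $TF\subset\bigoplus_j2n\xi_j$ and $Z_N=S^{2N+1}$. So we have a fiberwise odd map $S(TF)\to S^{2N+1}$. Since $2(2N+2)>3\dim F$, the Haefliger--Hirsch theorem \cite{HH} gives an immersion in $\mathbb R^{2N+2}$.
\end{proof}

All spectra are now localized at $2$. We use the Hopkins--Smith form of the nilpotence theorem \cite{DHS}; see \cite[Theorem~3.30]{Ma} and \cite[Appendix~B]{BHS}.

\begin{theorem}\label{nil}
There is a function $\theta(g)=o(g)$ with the following property. If $X$ is a connective spectrum and $i\leq g$, then every element of $\pi_iX$ of Adams--Novikov filtration at least $\theta(g)$ is zero.
\end{theorem}

Apply $w\mapsto w^3/|w|^2$ to every complex coordinate. This defines self-maps of $Y$, of $Z_N$ and of each $L_\ell$, equivariant for the cubing map of $T$. Let $\psi$ be the induced self-map of $P$, and let $\widehat P$ be its mapping torus. The maps on $\widetilde Z_N$ and on the spheres $S^{L_\ell}$ are $2$-local stable equivalences. So the corresponding bundles of spectra, together with their Euler classes, extend to $\widehat P$. We write $\widehat e\in\pi_0\Gamma(\widehat P)$ for the extension of $e$.

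The spectrum $\Gamma(\widehat P)$ is the fiber of $\varphi-1$ on $\Gamma(P)$. Here $\varphi$ is $\psi^*$ followed by the inverse of the equivalence on coefficients. Call an element of $MU_0\Gamma(P)$ \emph{primitive} if it lies on the zero line of the Adams--Novikov $E_2$-term.

\begin{proposition}\label{weights}
There is an integer $\kappa=o(\log m)$ such that the Hurewicz map
$$\pi_0\Gamma(\widehat P)\to MU_0\Gamma(P)$$
has kernel killed by $2^\kappa$, and its image contains $2^\kappa$ times every primitive. The target is torsion free, and the image of $\widehat e$ is $2^{k\mu}$ times a primitive.
\end{proposition}
\begin{proof}
Write $\Gamma=\Gamma(P)$. By Atiyah duality, $\Gamma$ is the Thom spectrum of $-TP$ over the pair $(P,Y\times_TZ_N)$. It is $(-2h)$-connective. Since $Y$ is $(2n-2)$-connected, in degrees at most $4$ the cohomology of $\Gamma$ is the ideal $(z)^{N+1}$, shifted down by $2\sigma$.

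For $|\beta|=N+1$, let $\Gamma_\beta$ be the spectrum of sections of the sphere of $\bigoplus_b\beta_bL_{z_b}$ over $P$. Projection to the first $\beta_b$ coordinates of each factor of $Z_N$ gives a map $\Gamma\to\Gamma_\beta$ compatible with $\varphi$. The $z^\beta$ generate the ideal, so $\Gamma\to\prod_\beta\Gamma_\beta$ is onto in cohomology in our range. It is therefore split injective on homology and on $MU$-homology there, and all these groups are even and torsion free.

This has two consequences. First, $\varphi$ acts on $H_{2j}\Gamma$ by $3^{-j}$, because it does so on $H_{2j}\Gamma_\beta$. Second, the components of the Hurewicz image of $e$ are unit multiples of the classes $z^\beta\in MU^*(P)$. So that image is divisible by $2^{k\mu}$, by Corollary~\ref{primary}.

Let $I$ be the fiber of $\Sph\to MU$, and form the Adams--Novikov spectral sequence from the tower $I^{\otimes a}\otimes\Gamma$. In filtration $a$ and stem $j\leq2$, the $E_1$-term is torsion free, and it vanishes if $a+j$ is odd. In particular the primitives form a saturated subgroup, which proves the last assertion.

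The coordinate $[3](x)/3$ defines a ring self-map $\Psi$ of $MU$, which acts on rational homology of degree $2i$ by $3^i$. It acts on the tower and covers the identity of $\Gamma$, so it is the identity on $E_2$. Comparing on rational homology gives $\Psi=3^{(a+j)/2}\varphi$ on $E_1$. Hence $\varphi$ acts on $E_2$, in filtration $a$ and stem $j\leq2$, by $3^{-(a+j)/2}$.

Put $\theta=\theta(2h+1)$ and $\Pi(y)=\prod_{i=1}^\theta(3^iy-1)$. By Theorem~\ref{nil}, $\Pi(\varphi)$ kills $\pi_1\Gamma$ and the positive filtration part of $\pi_0\Gamma$. The exact sequence
$$0\to\pi_1\Gamma/(\varphi-1)\to\pi_0\Gamma(\widehat P)\to(\pi_0\Gamma)^\varphi\to0$$
then shows that $\Pi(1)^2$ kills the kernel of the Hurewicz map.

A nonzero differential on a primitive lands in some filtration $2i+1$ of stem $-1$. It commutes with $\varphi$, so its value is killed by $3^i-1$. Thus $\Pi(1)$ times any primitive survives to $E_{2\theta+2}$. The remaining obstruction to lifting it is an element of $\pi_{-1}(I\otimes\Gamma)$ of filtration at least $\theta$, and so vanishes. Applying $\Pi(\varphi)$ to a lift gives a class fixed by $\varphi$. We may therefore take $\kappa=2\nu(\Pi(1))\leq6\theta$.
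\end{proof}

Proposition~\ref{weights} divides $\widehat e$ only up to a torsion class. To remove that class, and to control the restrictions to subgroups of $V$, we prove a weaker divisibility statement on slightly larger manifolds.

Fix a nontrivial character of $V$, with kernel $V_\chi$. Lift it to a form $\chi$ with coefficients $0,\pm1$, choosing the signs so that the sum of the coefficients in column $j$ is $0$ or $(-1)^j$. Since $k\geq2$, there is a vector $v$, equal to $1$ on one or both of the first two columns and to $0$ elsewhere, such that
\begin{equation}\label{vector}
\chi(v)=0,\qquad z_b(v)=0\quad\text{for all }b.
\end{equation}
Choose a variable $x_{a}$ occurring in $\chi$, taking $x_0$ if it occurs. Replace $U_a$ by $U_a\oplus L_\chi$. This gives a free $T$-manifold $Y_\chi\supset Y$ with quotient $P_\chi\supset P$. If we order $x_a$ after the other variables in $\chi$, then $P_\chi$ is again a tower of projective bundles. Define $\widehat P_\chi$ and $\widehat e$ as before.

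\begin{lemma}\label{restrict}
The restriction map $\pi_0\Gamma(P_\chi)\to\pi_0\Gamma(Y/V_\chi)$ is zero.
\end{lemma}
\begin{proof}
The group $V_\chi$ acts trivially on $L_\chi$ and freely on $Y'=\prod_{b\neq a}S(U_b)$. So the inclusion $Y\subset Y_\chi$ factors through $Y'$ up to $V_\chi$-homotopy. Since $\dim Y'<2N$, we have $\pi_0\Gamma(Y'/V_\chi)=0$.
\end{proof}

\begin{proposition}\label{moderate}
If $c=o(\log m)$, then $\widehat e\in\pi_0\Gamma(\widehat P_\chi)$ is divisible by $2^c$.
\end{proposition}
\begin{proof}
We may assume that $c$ is a power of $2$ and at least $8$. Put $g=2h+4$.

\smallskip\noindent\emph{Step 1: orientations modulo $2^c$.}
The Moore spectrum $\Sph/2^8$ is an $\mathbb E_4$-ring \cite[Theorem~1.2]{Bu2}. If $R=\Sph/2^c$ is an $\mathbb E_4$-ring, then so is
\begin{equation}\label{double}
\Sph/2^{2c}=R\times_{R\otimes R}R.
\end{equation}
We use these structures. Put $r=r(c)=c+\lceil\log(c(g+2))\rceil$. In a commutative ring with $2^c=0$, the binomial theorem gives
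\begin{equation}\label{teich}
(w+y)^{2^r}=w^{2^r}\qquad\text{whenever }y^{c(g+2)}=0.
\end{equation}

Let $\xi$ be an even-dimensional $2$-local spherical fibration over a complex of dimension at most $g+1$. The ratio of two orientations of $\xi$, for $R$ or for $R\otimes R$, has the form $1+y$ with $y^{c(g+2)}=0$. Indeed, $y^c$ vanishes on the $0$-skeleton. So the two orientations induce the same orientation of $2^r\xi$.

We apply this in two Mayer--Vietoris sequences. First, by barycentric subdivision, a complex is the union of two open sets, each homotopy equivalent to a complex of at most half its dimension. Induction shows that $2^{O(\Lambda^2)}\xi$ is $\Sph/2^8$-orientable. Second, by \eqref{double}, if $\xi$ is $\Sph/2^c$-orientable then $2^{r(c)}\xi$ is $\Sph/2^{2c}$-orientable. Altogether, $q\xi$ is $\Sph/2^c$-orientable for a power of two $q=2^{O(c+\Lambda^2)}=m^{o(1)}$ that does not depend on $\xi$.

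Now put $R=\tau_{\leq g}(\Sph/2^c)$ and $A=R^{\widehat P_\chi}$. Since $\Gamma(\widehat P_\chi)$ is $(-2h-1)$-connective, it suffices to show that $\widehat e$ vanishes with coefficients in $R$. Orientations for $R$ extend from the $(g+1)$-skeleton to all of $\widehat P_\chi$. So the Euler class of $qL_\ell$ gives an element $X_\ell\in\pi_{-2q}A$, whose image in mod $2$ cohomology is $\ell^q$.

Write $X_a$ for $X_{x_a}$. Then $y=X_\ell-\ell(X_1,\dots,X_K)$ vanishes in mod $2$ cohomology. Thus $y^c$ lifts to $\tau_{\geq1}R$, and $y^{c(g+1)}=0$. Put $q'=2^rq$. By \eqref{teich},
\begin{equation}\label{linear}
\text{the Euler class of }q'L_\ell\text{ is }\ell(X)^{2^r}.
\end{equation}

\smallskip\noindent\emph{Step 2: a congruence.}
Put $n'=2^r\lceil n/q'\rceil$. Let $N'$ be the largest integer with $q'(N'+\rho)-\rho\leq N$. In the relations defining $H^*(P_\chi)$, replace $n$ by $n'$ and the extra factor $\chi$ by $\chi^{2^r}$. This gives polynomials $Q_1',\dots,Q_K'$ in $B=\Z_{(2)}[X_1,\dots,X_K]$. They vanish in $\pi_*A$. Indeed, by \eqref{linear} each is a multiple of the Euler class of one of the representations defining $Y_\chi$, and the sphere bundles of these representations have tautological sections, compatible with $\psi$.

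Let $\sigma'$ be the top degree of $H'=B/(Q'_1,\dots,Q_K')$, and put
$$\mathfrak a=(z_1^{2^r},\dots,z_\rho^{2^r})^{N'+1}\subset B.$$
The ideal $\mathfrak a$ is generated in degree $N_0=2^r(N'+1)$. We have $\sigma'-N_0\leq h+O(2^r)=m^{o(1)}$ and $n'=m/(2q)+O(2^r)$. We claim that
\begin{equation}\label{congruence}
\Res\Big(f\Big/\prod Q_a'\Big)\equiv0\pmod{2^c}\qquad\text{for all }f\in\mathfrak a_{\sigma'}.
\end{equation}

Choose integral coordinates consisting of a form $\tau$ with $\tau(v)=1$ and forms that vanish on $v$. By \eqref{vector}, $\chi$ is independent of $\tau$, and $f$ has degree at most $\sigma'-N_0$ in $\tau$. At most $2s$ distinct forms in the denominator depend on $\tau$. After changes of sign, they are $\ell_b=\tau+c_b$, each with exponent $n'$, and their differences have coefficients $0,\pm1$ in the original variables.

By partial fractions in $\tau$, our fraction is $\sum_b\varrho_b/\ell_b$ plus a derivative with rational coefficients. The residue $\varrho_b$ is a sum of terms
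$$\prod_{b'\neq b}\binom{-n'}{m_{b'}}\cdot\frac{\text{an integral polynomial}}{\text{a product of forms with coefficients }0,\pm1},$$
where $0\leq n'-1-\sum m_{b'}\leq\sigma'-N_0$. The product of binomial coefficients has valuation $\sum\car(n'-1,m_{b'})$. By Lemma~\ref{forced}, this is at least $2^{-\lambda-3}\log m\geq c$. So \eqref{congruence} holds.

For later use, $H'$ is self-dual over $\Z_{(2)}$. Hence the part of $\RHom_B(\mathfrak a,H')$ that raises degrees by $w$ is dual to $(\mathfrak a\otimes^L_BH')_{\sigma'-w}$. Compute the latter by the Koszul complex on the $Q_a'$, all of which have degree at least $n'$. We find that
\begin{equation}\label{ext}
\RHom_B(\mathfrak a,H')_w=\Hom(\mathfrak a_{\sigma'-w},\Z_{(2)})\qquad\text{if }w>\sigma'-N_0-n'.
\end{equation}
By \eqref{congruence}, the natural map $\mathfrak a\to H'$ is divisible by $2^c$ in this group, for $w=0$.

\smallskip\noindent\emph{Step 3: realizing the congruence.}
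Given maps $a_b\colon\mathbf1\to L_b$, $1\leq b\leq\rho$, in a stably monoidal $\infty$-category, put
$$C_N(a)=\operatorname{cofib}\Big(\operatorname*{colim}_{|\beta|\leq N}\ \bigotimes_b\operatorname{fib}(a_b^{\beta_b+1})\longrightarrow\mathbf1\Big).$$
This object under $\mathbf1$ is preserved by exact monoidal functors. For the Euler classes of the $L_{z_b}$, it is $\Sigma^\infty\widetilde Z_N$. By the choice of $N'$, the assignment $\beta_b\mapsto q'(\beta_b+1)-1$ gives a map $C_{N'}(a^{q'})\to C_N(a)$ under $\mathbf1$.

Over $B$ we have $C_{N'}(z^{2^r})=\RHom_B(\mathfrak a,B)$. To see this, note that the homotopy limit over $|\beta|\leq N'$ of the quotients $B/(z_b^{2^r(\beta_b+1)})_b$ is $B/\mathfrak a$. This is checked one monomial at a time in the polynomial ring on the $z_b^{2^r}$, over which $B$ is free.

Let $\mathcal F$ be the tensor product of $K$ free $\mathbb E_2$-algebras, each on one generator of degree $-2q$ and weight $1$. Since $A$ is an $\mathbb E_4$-ring, the classes $X_a$ define an $\mathbb E_2$-map $\mathcal F\to A$. This map gives a monoidal functor from $\mathcal F$-modules to bundles of $R$-modules over $\widehat P_\chi$ \cite[\S7.1.2]{Lu}. Shift degrees in weight $w$ up by $2qw$. Then $\mathcal F$ is connective, with $\pi_0\mathcal F=B$.

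By the Thom isomorphism, the homology of each tensor factor of $\mathcal F$ is that of the braid groups, whatever the value of $q$. By homological stability \cite{Ar}, each $H_j\mathcal F$ is a finitely generated $B$-module. So for $j\leq K+1$ it has a finite free resolution with generators in weights at most $w_0$, where $w_0$ depends only on $K$.

Consider the graded $\mathcal F$-module
$$\mathcal C=C_{N'}(z^{2^r})\otimes_{\mathcal F}\mathcal F/Q_1'\otimes_{\mathcal F}\cdots\otimes_{\mathcal F}\mathcal F/Q_K'.$$
Its base change to $B$ is $C=\RHom_B(\mathfrak a,H')$. The Postnikov tower of $\Z\otimes\mathcal F$ filters $\Z\otimes\mathcal C$, with layers $\Sigma^jH_j\mathcal F\otimes_B^LC$. The layers with $j>K+1$ are $1$-connective, because $B$ has global dimension $K+1$. For $j\leq K+1$, the weight zero part of the $j$-th layer is $j$-connective. This follows from \eqref{ext}, since $\sigma'-N_0-n'<-w_0$.

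The weight zero part $\mathcal C_0$ is bounded below. So the Hurewicz theorem gives $\pi_0\mathcal C_0=\Hom(\mathfrak a_{\sigma'},\Z_{(2)})$. By Step~2, the natural map $\mathcal F\to\mathcal C$ is divisible by $2^c$.

Its base change to bundles of $R$-modules is therefore zero. There each $Q_a'$ is null, so the unit splits off the tensor product of their cofibers. Hence $R\to C_{N'}(z(X)^{2^r})$ is null. By \eqref{linear}, the map $R\to R\otimes\widetilde Z_N$ factors through this one, and so it is null too.
\end{proof}

\section{Motion planners and immersions}
It remains to convert powers of $2$ into dimensions. For a nontrivial character $\chi$ of $V$, let $t_\chi\in\pi^0(BV)$ be the transfer of $1$ from $BV_\chi$. Put
$$\varepsilon=\prod_{\chi\neq0}(2-t_\chi).$$
Since $t_\chi^2=2t_\chi$, we have $t_\chi\varepsilon=0$ and $\varepsilon^2=2^\delta\varepsilon$.

\begin{proposition}\label{skeleton}
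Let $0<\eta<1$. For all large $j$, the class $2^j\varepsilon$ vanishes on the skeleton of $BV$ of dimension $\lfloor2\delta j(1-\eta)\rfloor$.
\end{proposition}
\begin{proof}
We work on a finite skeleton $X$, and begin in $MU$-cohomology. Put $G(y)=[2](y)/y$. The image of $t_\chi$ is $G(x_\chi)$ \cite{Qu}. So, modulo the annihilator of $\varepsilon$, the $\delta$ nilpotent elements $x_\chi$ are roots of $G$. In particular, each of them divides $G(0)=2$.

Divide $G$ by $\prod_\chi(y-x_\chi)$. The remainder is killed by the Vandermonde determinant of the $x_\chi$. Each factor $x_\chi-x_{\chi'}$ of that determinant is a unit times $x_{\chi+\chi'}$, so the determinant divides $2^{c_1}$, where $c_1=\binom\delta2$. Taking constant terms, we get
$$2^{c_1}\varepsilon\Big(2-u\prod_{\chi\neq0}x_\chi\Big)=0$$
for some $u$. Hence, for every $j_0$, the $MU$-image of $y=2^{c_1+j_0}\varepsilon$ is divisible by $(\prod x_\chi)^{j_0}$. It therefore lifts to $\tau_{\geq L}MU$, where $L=2\delta j_0$. In other words, $y$ lifts to the fiber $J$ of $\Sph\to\tau_{<L}MU$. The spectrum $J$ lies in a cofiber sequence $I\to J\to\tau_{\geq L}MU$.

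We claim that $y^i$ has Adams--Novikov filtration at least $a$ on any skeleton of dimension less than $L(i-a+1)$. Regard $I\to J$ and $I\to\Sph$ as two-step filtrations, and let $J_\bullet$ and $\Sph_\bullet$ be their $i$-th tensor powers as filtered spectra. Thus $J_0=J^{\otimes i}$ and $\Sph_0=\Sph$. The quotient $J_b/J_{b+1}$ is a sum of copies of $I^{\otimes b}\otimes(\tau_{\geq L}MU)^{\otimes(i-b)}$. So $J_0/J_a$ is $L(i-a+1)$-connective. On the skeleton in question, $y^i$ therefore lifts to $J_a$, and hence to $\Sph_a$.

After tensoring with $MU$, the arrow $I\to\Sph$ is null, so it is the sum of $MU\otimes I\to0$ and $0\to MU$. The first summand is a module over the cofiber of the filtration shift map. So any tensor product that involves it has null transition maps. The remaining term is zero in positive filtrations. Thus each map $\Sph_{b+1}\to\Sph_b$, $b\geq0$, is null after tensoring with $MU$. This proves the claim.

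Apply Theorem~\ref{nil} to the dual of the $g$-skeleton. It shows that $y^i$ vanishes on that skeleton when $g<L(i-\theta(g)+1)$. Now
$$y^i=2^{i(c_1+j_0+\delta)-\delta}\varepsilon.$$
Fix $j_0$ with $j_0/(c_1+j_0+\delta)>1-\eta/2$. Take $i=\lfloor j/(c_1+j_0+\delta)\rfloor$ and $g=\lfloor2\delta j(1-\eta)\rfloor$. Since $\theta(g)=o(g)$, the required inequality holds for large $j$.
\end{proof}

\begin{theorem}\label{upper}
For typical $m$,
\begin{align*}
\TC_s(F)&\leq s\dim F-\big(2k(2^{ks}-1)-o(1)\big)\mu_s(m),\\
\Imm(F)&\leq2\dim F-\big(2k(2^{k+1}-1)-o(1)\big)\alpha(m).
\end{align*}
\end{theorem}
\begin{proof}
Fix $0<\eta<1/2$. Put $f=k\mu$ and $h=\lfloor(1-2\eta)\delta f\rfloor$, and let $\kappa$ be as in Proposition~\ref{weights}. By Lemmas~\ref{cut} and~\ref{forced}, $\kappa=o(f)$.

For each $\chi$, Proposition~\ref{moderate} gives a class $y_\chi\in\pi_0\Gamma(\widehat P)$, restricted from $\widehat P_\chi$, with
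$$\widehat e=2^{\kappa+\delta}y_\chi.$$
By Proposition~\ref{weights}, the Hurewicz image of $y_\chi$ is $2^{f-\kappa-\delta}$ times a primitive that does not depend on $\chi$. Choose $w\in\pi_0\Gamma(\widehat P)$ mapping to $2^\kappa$ times this primitive. Then $y_\chi-2^{f-2\kappa-\delta}w$ lies in the kernel of the Hurewicz map. With $j=f-\kappa-\delta$, we obtain
$$2^\kappa y_\chi=2^jw\quad\text{for all }\chi,\qquad\widehat e=2^{\delta}\cdot2^jw.$$

Pull these equations back to $M$. By Lemma~\ref{restrict}, $2^jw$ vanishes on each double cover $Y/V_\chi$. Applying the transfer gives $t_\chi\cdot2^jw=0$. So $\varepsilon$ acts on $2^jw$ as multiplication by $2^\delta$, and
$$e=(2^j\varepsilon)\,w\in\pi_0\Gamma(M).$$

By Proposition~\ref{skeleton}, the class $2^j\varepsilon$ on $M$ lifts to $\tau_{\geq g}\Sph$, where $g=\lfloor2\delta j(1-\eta)\rfloor$. For large $m$ we have $g\geq2h+K$. So $e$ lifts to a section of a bundle of spectra with fiber $\tau_{\geq g}\Sph\otimes\widetilde Z_N$. This fiber is $(2N+2h+K+2)$-connective, whereas $\dim M=2\sigma+K=2N+2h+K$. Hence $e=0$.

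Proposition~\ref{reduce} now bounds the relevant invariant by
$$2N+O(1)=s\dim F-2(1-2\eta)\delta k\mu+O(1).$$
Since $\eta$ is arbitrary and $\mu\sim\mu_s(m)$, the theorem follows.
\end{proof}

Together with Theorems~\ref{lowTC} and~\ref{lowImm} and condition (T4), this proves Theorems~\ref{mainTC} and~\ref{mainImm}.

\begin{remark}
The hypothesis $k\geq2$ is used only to find the vector $v$ in \eqref{vector}. The error term in Theorem~\ref{upper} comes from the function $\theta$, and we have not made it explicit. We do not know whether the upper bound for $\TC_s$ holds with the error $O((\log\log m)^2)$ of Theorem~\ref{lowTC}.
\end{remark}

\end{document}
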